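\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathit{id}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\CB}{\mathbf{CB}_\Sigma}
\newcommand{\KCT}{\mathbf{KCT}_\Sigma}
\newcommand{\KT}{\mathbf{KT}_\Sigma}
\newcommand{\Tr}{\mathbf{Tr}_\Sigma}
\newcommand{\dg}{{\lhd}}
\newcommand{\cdg}{{\rhd}}
\newcommand{\out}{\mathsf{o}}
\newcommand{\inn}{\mathsf{i}}
\newcommand{\cp}{{\blacktriangleleft}}
\newcommand{\ccp}{{\blacktriangleright}}
\newcommand{\dis}{{!}}
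\newcommand{\cdis}{\text{\textexclamdown}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Lw}{\mathsf{L}}
\newcommand{\Rw}{\mathsf{R}}

\title{A Short Proof of Freeness for Kleene-Cartesian Tapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleene-Cartesian tape diagrams were introduced by Bonchi, Di Giorgio and Di Lavore as an algebra for imperative programs and their logics. Their central theorem says that these diagrams form the free Kleene-Cartesian rig category on a monoidal signature. We give a short, self-contained proof. Every tape is a matrix of regular expressions over circuits, so each law can be checked by induction on regular expressions, with the Kleene star as the only case of interest. We also show that the same argument applies to tapes without cartesian structure, and that freeness then requires one further axiom on the models.
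\end{abstract}

\section{Introduction}

A rig category has two monoidal products, with $\otimes$ distributing over $\oplus$. When such a category models programs, $\otimes$ accounts for data and $\oplus$ for control. \emph{Tape diagrams} \cite{BDS} are a notation for the case in which $\oplus$ is a biproduct. Bonchi, Di Giorgio and Di Lavore \cite{BDD} added loops to this notation. They obtained a category $\KCT$ of \emph{Kleene-Cartesian tapes}, in which they encode Peano's axioms and Hoare logic. The semantics of these tapes rests on the following result.

\begin{theorem}[{\cite[Theorems 9.3 and 9.4]{BDD}}]\label{thm:main}
For every monoidal signature $(\mathcal S,\Sigma)$, the category $\KCT$ is a sesquistrict Kleene-Cartesian rig category. Every interpretation of the signature in a sesquistrict Kleene-Cartesian rig category $\C$ extends to a unique morphism $\KCT\to\C$.
\end{theorem}

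The difficulty is that $\otimes$ is not an operation of the syntax of tapes. It has to be constructed, and shown to respect axioms that include implications. The proof in \cite{BDD} starts from the rig and cartesian structures of loop-free tapes, established in \cite{BDS}. It applies the free trace construction of \cite{KSW}, quotients by uniformity, verifies fifteen laws of whiskering in the quotient, and carries the result through two more quotients.

\medskip

Our proof uses none of these results. It has three steps.
\begin{enumerate}
\item We take the quotient once, ignoring $\otimes$. This gives the free Kleene bicategory on the category of circuits, and its universal property supplies the whiskerings.
\item Every tape is a matrix of regular expressions over circuits. Consequently, a family of arrows that is natural for circuits is natural for all the entries of tapes. This yields the monoidal laws for entries, and the Kronecker product extends them to matrices.
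\item In any model, bending a wire shows that $a^*\otimes\id=(a\otimes\id)^*$. Hence the evident interpretation of tapes preserves $\otimes$.
\end{enumerate}
Besides routine facts about biproducts, traces and string diagrams, we quote only that distributive symmetric monoidal categories are rig categories. The third step also fills a gap. The proof in \cite{BDD} passes through two freeness theorems for non-cartesian tapes, and these need the equation in step 3 as a hypothesis (Example \ref{ex:counter}).

\medskip

The tools are classical. Trading traces for stars is due to C\u az\u anescu and \c Stef\u anescu \cite{CS}. The reduction to regular expressions is Kleene's theorem in matrix form, and the simulation law for the star is standard in Kleene algebra \cite{Conway,Kozen}. Step 3 adapts the way residuals yield induction laws in Pratt's action logic \cite{Pratt}. The closest earlier work is \cite[Corollary 6.6]{BDS}, which identifies loop-free tapes with matrices under the Kronecker product, after their rig structure has been built syntactically. Probabilistic tapes are treated as matrices in \cite{BC}. Here the matrices come first and are used to build the rig structure in the presence of loops. Kleene-Cartesian tapes are developed further in \cite{BDD2}. We have not compared our argument with the proofs given there, and all our references and corrections concern the October 2024 version of \cite{BDD}.

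\paragraph{Structure of the paper.} Sections \ref{sec:kleene} and \ref{sec:kc} recall Kleene bicategories and Kleene-Cartesian rig categories, and prove the facts that we need about them. Section \ref{sec:tapes} defines tapes and reduces them to regular expressions (Lemma \ref{lem:regular}). Section \ref{sec:structure} proves the first half of Theorem \ref{thm:main}, and Section \ref{sec:free} the second. Section \ref{sec:other}, which is not needed for the theorem, deals with non-cartesian tapes.

\section{Kleene Bicategories}\label{sec:kleene}

Monoidal categories and monoidal functors are strict and symmetric, and $f;g$ means first $f$, then $g$. In a poset enriched category, composition and all monoidal products are monotone. A family of (co)monoids is \emph{coherent} if it is trivial on the monoidal unit and, on a product, is the product of the structures on the factors.

A \emph{finite biproduct (fb) category} is a monoidal category $(\C,\oplus,0)$ with coherent commutative monoids $(\cdg_X,\inn_X)$ and cocommutative comonoids $(\dg_X,\out_X)$, such that every arrow is a homomorphism of both. Then $\oplus$ is a biproduct, with injections $\iota_i$ and projections $\pi_i$. Homsets are commutative monoids under $f+g=\dg;(f\oplus g);\cdg$ and $0=\out;\inn$, and composition is bilinear. An arrow between sums is determined by its \emph{entries}:
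\[
f_{ij}=\iota_i;f;\pi_j,\qquad f=\textstyle\sum_{i,j}\pi_i;f_{ij};\iota_j .
\]
Composition is matrix multiplication, with rows indexed by the domain.

A \emph{trace} \cite{JSV} is a family of operations $\tr_S\colon\C(S\oplus X,S\oplus Y)\to\C(X,Y)$ such that
\[
\begin{array}{ll@{\qquad}ll}
\tr_S((\id\oplus u);f;(\id\oplus v))=u;\tr_Sf;v&\text{(tightening)}&\tr_T\tr_Sf=\tr_{S\oplus T}f&\text{(joining)}\\
\tr_S(f\oplus g)=\tr_Sf\oplus g&\text{(strength)}&\tr_0f=f&\text{(vanishing)}\\
\tr_T(f;(u\oplus\id))=\tr_S((u\oplus\id);f)&\text{(sliding)}&\tr_S\,\sigma^\oplus_{S,S}=\id_S&\text{(yanking).}
\end{array}
\]

\begin{definition}[\cite{BDD}]
A \emph{Kleene bicategory} is a poset enriched fb category with a trace such that
\begin{gather}
\id_{X\oplus X}\le\cdg;\dg,\qquad\dg;\cdg\le\id_X,\qquad\id_0\le\inn_X;\out_X,\qquad\out_X;\inn_X\le\id_X,\tag{A}\label{A}\\
\tr_X(\cdg;\dg)\le\id_X,\tag{T}\label{T}\\
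f;(r\oplus\id)\bowtie(r\oplus\id);g\quad\Longrightarrow\quad\tr_Sf\bowtie\tr_Tg,\tag{U}\label{U}
\end{gather}
where $r\colon S\to T$ and $\bowtie$ is either $\le$ or $\ge$. A \emph{morphism} is a monotone monoidal functor that preserves the (co)monoids and the trace.
\end{definition}

By \eqref{A} we have $0\le f$ and $f+f\le f$. So $+$ is the join, and matrices are ordered entry by entry. Taking $r=\id$ in \eqref{U} shows that the trace is monotone. Applying \eqref{U} to $f;(\id\oplus v)$ and $(\id\oplus u);g$, and tightening, gives
\begin{equation}
f;(r\oplus v)\bowtie(r\oplus u);g\quad\Longrightarrow\quad(\tr_Sf);v\bowtie u;\tr_Tg\tag{U$'$}\label{U'}
\end{equation}
for $\bowtie$ any of $\le$, $\ge$ and $=$. For $a\colon X\to X$, put
\[
M_a=\begin{pmatrix}a&\id\\\id&0\end{pmatrix},\qquad a^*=\tr_XM_a .
\]
The following laws are known \cite{CS,BDD}. We prove them for completeness.

\begin{lemma}\label{lem:star}
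In a Kleene bicategory:
\begin{enumerate}
\item $\tr_S\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}=d+c;a^*;b$;
\item $a^*=\id+a;a^*$;
\item if $a;r\bowtie r;b$ then $a^*;r\bowtie r;b^*$, for $\bowtie$ any of $\le,\ge,=$;
\item if $a;r\le r$ then $a^*;r\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The matrix equals $(\id_S\oplus u);(M_a\oplus d);(\id_S\oplus v)$ with $u=\begin{psmallmatrix}c&\id\end{psmallmatrix}$ and $v=\begin{psmallmatrix}b\\\id\end{psmallmatrix}$. By tightening and strength, its trace is $u;(a^*\oplus d);v$.

2. Yanking says that $0^*=\id$. The matrix
\[
g=\begin{pmatrix}0&a&\id\\0&a&\id\\\id&0&0\end{pmatrix}
\]
satisfies $g;(\cdg\oplus\id)=(\cdg\oplus\id);M_a$, so $\tr_{X\oplus X}g=a^*$ by \eqref{U}. By joining and two uses of item 1, the same trace is $\tr_X\begin{psmallmatrix}a&\id\\a&\id\end{psmallmatrix}=\id+a;a^*$.

3. Comparing entries gives $M_a;(r\oplus r)\bowtie(r\oplus r);M_b$. Apply \eqref{U'}.

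4. Item 3 gives $a^*;r\le r;\id^*$. Since $M_{\id}\le\cdg;\dg$, we have $\id^*\le\id$ by \eqref{T}.
\end{proof}

We call a functor between full subcategories of Kleene bicategories a \emph{Kleene functor} if it preserves $0$, $+$ and $(-)^*$. Every morphism of Kleene bicategories is one.

\section{Kleene-Cartesian Rig Categories}\label{sec:kc}

\begin{definition}[\cite{CW}]
A \emph{cartesian bicategory} is a poset enriched monoidal category $(\C,\otimes,1)$ with coherent cocommutative comonoids $(\cp_X,\dis_X)$ and commutative monoids $(\ccp_X,\cdis_X)$ such that
\begin{gather}
\cp;\ccp=\id,\qquad(\cp\otimes\id);(\id\otimes\ccp)=\ccp;\cp,\qquad\ccp;\cp\le\id,\tag{F}\label{F}\\
\cdis_X;\dis_X\le\id_1,\qquad\id_X\le\dis_X;\cdis_X,\tag{B}\label{B}\\
f;\cp_Y\le\cp_X;(f\otimes f),\qquad f;\dis_Y\le\dis_X\qquad\text{for all }f\colon X\to Y.\tag{L}\label{L}
\end{gather}
A \emph{morphism} is a monotone monoidal functor that preserves the (co)monoids.
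\end{definition}

A \emph{rig category} has two monoidal structures $(\oplus,0)$ and $(\otimes,1)$, together with natural isomorphisms $\delta^l,\delta^r$ that distribute $\otimes$ over $\oplus$, and natural isomorphisms $0\otimes X\cong0\cong X\otimes0$, subject to Laplaza's axioms \cite{Laplaza,JY}. As in \cite{BDD}, rig categories are \emph{right strict}: all these isomorphisms except $\delta^l$ are identities. Writing $\sigma$ for the symmetry of $\otimes$, one of the axioms then reads
\begin{equation}\label{eq:delta}
\delta^l_{X,Y,Z}=\sigma_{X,Y\oplus Z};(\sigma_{Y,X}\oplus\sigma_{Z,X})\colon X\otimes(Y\oplus Z)\to(X\otimes Y)\oplus(X\otimes Z).
\end{equation}

\begin{lemma}\label{lem:dist}
In a rig category whose additive structure is an fb category, $\otimes$ is bilinear and
\[
\iota_i\otimes\id=\iota_i,\qquad\pi_i\otimes\id=\pi_i,\qquad(\id\otimes\iota_i);\delta^l=\iota_i,\qquad\delta^l;\pi_i=\id\otimes\pi_i .
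\]
\end{lemma}

\begin{proof}
By right strictness, $-\otimes Z$ preserves $\oplus$ and $0$. Injections and projections are $\oplus$-sums of identities with the unique arrows from and to $0$, so they are preserved too. A functor that preserves finite biproducts preserves $+$ and $0$. The claims about $Z\otimes-$ follow by \eqref{eq:delta} and naturality of $\sigma$.
\end{proof}

\begin{definition}[\cite{BDD}]
A \emph{Kleene-Cartesian (kc) rig category} is a poset enriched rig category in which $\oplus$ forms a Kleene bicategory, $\otimes$ forms a cartesian bicategory and, for $X=X_1\oplus X_2$,
\begin{equation}\tag{C}\label{C}
\begin{aligned}
\iota_i;\cp_X&=\cp_{X_i};(\iota_i\otimes\iota_i),&\qquad\iota_i;\dis_X&=\dis_{X_i},\\
\ccp_X;\pi_i&=(\pi_i\otimes\pi_i);\ccp_{X_i},&\cdis_X;\pi_i&=\cdis_{X_i}.
\end{aligned}
\end{equation}
A \emph{morphism} is a functor that is a morphism of both structures and preserves $\delta^l$.
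\end{definition}

In \cite{BDD} the conditions \eqref{C} are written with distributors; Lemma \ref{lem:dist} converts one form into the other. They extend to all finite sums, and determine the (co)monoids of a sum from those of its summands.

A \emph{monoidal signature} $(\mathcal S,\Sigma)$ consists of a set of sorts and a set of generators, each with a domain and a codomain in $\mathcal S^\star$. A rig category $\C$ is \emph{sesquistrict} when it comes with a functor $H\colon\mathbf S\to\C$ from a discrete category such that every $\delta^l_{HA,X,Y}$ is an identity. A morphism of sesquistrict categories is a morphism together with a compatible map of the discrete categories. An \emph{interpretation} of the signature sends sorts to objects of $\mathbf S$ and generators to arrows of $\C$ of the corresponding types.

The definition does not mention any interaction of $\otimes$ with the trace. The one that we need comes for free.

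\begin{lemma}\label{lem:whisker}
In a kc rig category, $a^*\otimes\id_Z=(a\otimes\id_Z)^*$. Hence $-\otimes Z$ is a Kleene functor.
\end{lemma}

\begin{proof}
Let $a\colon X\to X$ and $b=a\otimes\id_Z$. By Lemma \ref{lem:star}.2, $b;(a^*\otimes\id)\le a^*\otimes\id$. So Lemma \ref{lem:star}.4 gives $b^*\le b^*;(a^*\otimes\id)\le a^*\otimes\id$.

For the converse, put $\eta=\cdis_Z;\cp_Z$ and $\varepsilon=\ccp_Z;\dis_Z$. By the Frobenius law in \eqref{F}, the monotone map
\[
\Phi\colon\C(X\otimes Z,W)\to\C(X,W\otimes Z),\qquad\Phi(r)=(\id_X\otimes\eta);(r\otimes\id_Z),
\]
has the monotone inverse $s\mapsto(s\otimes\id_Z);(\id_W\otimes\varepsilon)$. Moreover $\Phi((g\otimes\id_Z);r)=g;\Phi(r)$. Thus $b;b^*\le b^*$ gives $a;\Phi(b^*)\le\Phi(b^*)$. Lemma \ref{lem:star}.4 yields $a^*;\Phi(b^*)\le\Phi(b^*)$, that is, $(a^*\otimes\id);b^*\le b^*$. Since $\id\le b^*$, we conclude that $a^*\otimes\id\le b^*$.
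\end{proof}

\section{Tapes as Matrices of Regular Expressions}\label{sec:tapes}

Fix a signature $(\mathcal S,\Sigma)$. Words $U,V,W$ over $\mathcal S$ are \emph{monomials}, and words $P,Q$ of monomials are \emph{polynomials}, written $U_1\oplus\dots\oplus U_n$. A \emph{circuit} is a string diagram built from $\Sigma$ and from $\cp_A,\dis_A,\ccp_A,\cdis_A$ for $A\in\mathcal S$. The (co)monoids of a monomial are defined by coherence. Circuits, ordered by the least precongruence containing the axioms of cartesian bicategories, present the free cartesian bicategory $\CB$ on the signature \cite{BSS}.

\emph{Tapes} are the well typed terms of the grammar
\[
t::=\id_U\mid\id_0\mid\overline c\mid\sigma^\oplus_{U,V}\mid\dg_U\mid\out_U\mid\cdg_U\mid\inn_U\mid t;t\mid t\oplus t\mid\tr_Ut,
\]
where $c$ is a circuit. The same structure on polynomials is defined by coherence, joining and vanishing.

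\begin{definition}\label{def:K}
Let $\le$ be the least preorder on tapes that is closed under $;$, $\oplus$ and the rule \eqref{U}, and contains the following, where an equation counts as two inequalities:
\begin{enumerate}
\item[(i)] the laws of symmetric monoidal categories and of traces;
\item[(ii)] the laws of bicommutative bialgebras for each monomial, and the laws making each $\overline c$ a homomorphism of monoids and comonoids;
\item[(iii)] the inequalities \eqref{A} and \eqref{T};
\item[(iv)] $\overline{\id_U}=\id_U$ and $\overline{c;d}=\overline c;\overline d$;
\item[(v)] $\overline c\le\overline d$ whenever $c\le d$ in $\CB$.
\end{enumerate}
The category $\K$ has polynomials as objects, and tapes modulo ${\le}\cap{\ge}$ as arrows. Its full subcategory on the monomials is $\K_0$.
\end{definition}

The definition of $\KCT$ in \cite{BDD} also closes the order under $\otimes$. Proposition \ref{prop:same} will show that this adds nothing, so that $\K=\KCT$.

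\begin{lemma}\label{lem:universal}
$\K$ is a Kleene bicategory. Every monotone functor $F$ from $\CB$ to a Kleene bicategory $\mathbf D$ extends, along $c\mapsto\overline c$, to a unique morphism $\K\to\mathbf D$.
\end{lemma}

\begin{proof}
The only axiom that has not been imposed is that every tape is a homomorphism of the (co)monoids. This holds for constants by (i) and (ii), and is preserved by $;$ and $\oplus$. For traces we use uniformity, as in \cite[Proposition 4.9]{BDD}. Let $t\colon U\oplus P\to U\oplus Q$ be a homomorphism. Let $w\colon U\oplus U\oplus P\oplus P\to U\oplus U\oplus Q\oplus Q$ be $t\oplus t$ with the two middle summands exchanged on each side. The trace axioms give $\tr_{U\oplus U}w=\tr_Ut\oplus\tr_Ut$. The hypothesis on $t$ reads
\begin{align*}
t;(\dg_U\oplus\dg_Q)&=(\dg_U\oplus\dg_P);w,&t;(\out_U\oplus\out_Q)&=(\out_U\oplus\out_P);\id_0,\\
w;(\cdg_U\oplus\cdg_Q)&=(\cdg_U\oplus\cdg_P);t,&\id_0;(\inn_U\oplus\inn_Q)&=(\inn_U\oplus\inn_P);t.
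\end{align*}
The rule \eqref{U'}, which depends only on \eqref{U} and tightening, turns these into the four homomorphism laws for $\tr_Ut$.

An extension $F'$ of $F$ is forced on terms by structural recursion. The relation $F's\le F't$ contains (i)--(v) and is closed under the rules of Definition \ref{def:K}. So it contains $\le$, and $F'$ is well defined and monotone.
\end{proof}

A \emph{regular expression} is an arrow of $\K_0$ obtained from arrows $\overline c$ and $0$ by means of $+$, $;$ and $(-)^*$. Entries of tapes are always taken with respect to monomials.

\begin{lemma}\label{lem:regular}
Every entry of a tape is a regular expression. In particular, so is every arrow of $\K_0$.
\end{lemma}

\begin{proof}
We use induction on the tape. The entries of constants are of the form $\overline c$ or $0$. The operation $\oplus$ forms block diagonal matrices, and $;$ multiplies matrices. Finally, give the traced monomial $U$ the index $0$. By Lemma \ref{lem:star}.1, $(\tr_Ut)_{ij}=t_{ij}+t_{i0};(t_{00})^*;t_{0j}$.
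\end{proof}

\begin{lemma}\label{lem:natural}
Let $F,G$ be Kleene functors from $\K_0$ to a Kleene bicategory, and let $\theta_U\colon FU\to GU$ be a family of arrows. If
\[
Ff;\theta_V=\theta_U;Gf
\]
holds whenever $f\colon U\to V$ is of the form $\overline c$, then it holds for all $f$ in $\K_0$. In particular, Kleene functors that agree on circuits are equal.
\end{lemma}

\begin{proof}
The arrows $f$ that satisfy the equation include $0$ and are closed under $+$ and $;$. They are closed under $(-)^*$ by Lemma \ref{lem:star}.3. Apply Lemma \ref{lem:regular}. For the last claim take $\theta=\id$.
\end{proof}

\section{The Kleene-Cartesian Structure of Tapes}\label{sec:structure}

\subsection{The Rig Structure}\label{ssec:rig}

For a monomial $W$, Lemma \ref{lem:universal} extends the monotone functors $c\mapsto\overline{\id_W\otimes c}$ and $c\mapsto\overline{c\otimes\id_W}$ to morphisms $\Lw_W,\Rw_W\colon\K\to\K$. These are the \emph{whiskerings}, and they restrict to Kleene functors on $\K_0$. For $f\colon U\to V$ and $g\colon U'\to V'$ in $\K_0$, define
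\[
f\otimes g=\Lw_Ug;\Rw_{V'}f .
\]
This operation is monotone and bilinear, and $\overline c\otimes\overline d=\overline{c\otimes d}$.

\begin{proposition}\label{prop:monoidal}
$(\K_0,\otimes,1)$ is a monoidal category with symmetry $\overline{\sigma_{U,V}}$.
\end{proposition}

\begin{proof}
Functoriality of $\otimes$ amounts to the interchange law
\[
\Rw_{U'}f;\Lw_Vg=\Lw_Ug;\Rw_{V'}f,
\]
which holds when $f$ and $g$ are circuits. Fix a circuit $g$. The law then says that $\theta_U=\Lw_Ug$ is natural from $\Rw_{U'}$ to $\Rw_{V'}$, so by Lemma \ref{lem:natural} it holds for all $f$. Now fix an arbitrary $f$. The law says that $\theta_{U'}=\Rw_{U'}f$ is natural from $\Lw_U$ to $\Lw_V$. We have just proved this for circuits, so it holds for all $g$.

Associativity and unitality follow from the equations
\[
\Lw_U\Lw_V=\Lw_{UV},\qquad\Lw_U\Rw_V=\Rw_V\Lw_U,\qquad\Rw_V\Rw_U=\Rw_{UV},\qquad\Lw_1=\Rw_1=\mathrm{Id},
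\]
and each of these relates Kleene functors that agree on circuits. By the same lemma, $\theta_U=\overline{\sigma_{U,W}}$ is natural from $\Rw_W$ to $\Lw_W$. The other laws of a symmetry are equations between circuits, and they imply naturality in the second variable.
\end{proof}

We extend $\otimes$ to $\K$ as the Kronecker product. For $P=\bigoplus_iU_i$ and $Q=\bigoplus_kV_k$, put
\[
P\otimes Q=\textstyle\bigoplus_{(i,k)}U_iV_k,\qquad(s\otimes t)_{(i,k),(j,l)}=s_{ij}\otimes t_{kl},
\]
with pairs ordered lexicographically. The matrix $\sigma_{P,Q}$ has the entry $\overline{\sigma_{U_i,V_k}}$ in row $(i,k)$ and column $(k,i)$, and zeros elsewhere. Note that $\iota_{(i,k)}=\iota_i\otimes\iota_k$ and $\pi_{(i,k)}=\pi_i\otimes\pi_k$.

\begin{proposition}\label{prop:rig}
$\K$ is a poset enriched rig category, sesquistrict for the inclusion $\mathcal S\to\K$.
\end{proposition}

\begin{proof}
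The product is monotone and preserves identities. It preserves composition because, by bilinearity in $\K_0$,
\[
\textstyle\sum_{j,l}(s_{ij}\otimes t_{kl});(s'_{jm}\otimes t'_{ln})=\big(\sum_js_{ij};s'_{jm}\big)\otimes\big(\sum_lt_{kl};t'_{ln}\big).
\]
The lexicographic product of index sets is associative and unital. So, entry by entry, the remaining laws of a symmetric monoidal category are those of $\K_0$.

We have $0\otimes P=0=P\otimes0$. The canonical arrows
\begin{align*}
[\iota_1\otimes\id,\iota_2\otimes\id]&\colon(P\otimes R)\oplus(Q\otimes R)\to(P\oplus Q)\otimes R,\\
[\id\otimes\iota_1,\id\otimes\iota_2]&\colon(P\otimes Q)\oplus(P\otimes R)\to P\otimes(Q\oplus R)
\end{align*}
are permutation matrices, which match the summands with the same pair of indices. A symmetric monoidal category whose product preserves finite coproducts in each variable is a rig category, with the inverses of the canonical arrows as distributors \cite[Volume I, \S2.3]{JY}. (Each of Laplaza's axioms is checked on injections.) By the choice of order, the first arrow above is always an identity, and the second is an identity when $P$ is a monomial.
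\end{proof}

\subsection{The Cartesian Structure}

Give each monomial the taped (co)monoids of $\CB$. For $P=\bigoplus_iU_i$, define
\begin{align*}
\cp_P&=\textstyle\sum_i\pi_i;\cp_{U_i};(\iota_i\otimes\iota_i),&\dis_P&=\textstyle\sum_i\pi_i;\dis_{U_i},\\
\ccp_P&=\textstyle\sum_i(\pi_i\otimes\pi_i);\ccp_{U_i};\iota_i,&\cdis_P&=\textstyle\sum_i\cdis_{U_i};\iota_i.
\end{align*}

\begin{proposition}\label{prop:kc}
$\K$ is a kc rig category.
\end{proposition}

\begin{proof}
The conditions \eqref{C} are immediate from the formulas. Moreover, $(\iota_i\otimes\iota_j);\ccp_P$ is $\ccp_{U_i};\iota_i$ if $i=j$, and is $0$ otherwise.

\emph{The laws of the (co)monoids.} Precompose a comonoid law, or a law in \eqref{F}, with a tensor product of injections of monomials, and move the injections to the right by the rules just stated. If two of the injections differ, the left-hand side becomes $0$, and so does the right-hand side of an equation. Otherwise we obtain the same law for some $U_i$, followed by injections, and this holds in $\CB$. For instance,
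\[
(\iota_i\otimes\iota_j);(\cp_P\otimes\id);(\id\otimes\ccp_P)=(\cp_{U_i}\otimes\id);\big(\iota_i\otimes((\iota_i\otimes\iota_j);\ccp_P)\big),
\]
which is $0$ for $i\ne j$ and $(\cp_{U_i}\otimes\id);(\id\otimes\ccp_{U_i});(\iota_i\otimes\iota_i)$ for $i=j$. Similarly, precomposing with $\iota_i\otimes\iota_k$ and using naturality of $\sigma$ reduces coherence of the comonoid on $P\otimes Q$ to coherence on $U_iV_k$. The monoid laws and their coherence are dual, with projections in place of injections. For \eqref{B}, since $+$ is the join,
\[
\cdis_P;\dis_P=\textstyle\sum_i\cdis_{U_i};\dis_{U_i}\le\id_1,\qquad\id_P=\sum_i\pi_i;\iota_i\le\sum_i\pi_i;\dis_{U_i};\cdis_{U_i};\iota_i\le\dis_P;\cdis_P .
\]

\emph{The law \eqref{L}.} Call an arrow \emph{lax} if it satisfies \eqref{L}. Circuits, zeros and injections are lax. So are projections, since $\pi_i;\cp_{U_i}=\cp_P;(\pi_i\otimes\pi_i)$ and $\pi_i;\dis_{U_i}\le\dis_P$. Lax arrows are closed under composition, and under $+$ because $f\otimes f+g\otimes g\le(f+g)\otimes(f+g)$. Now let $a$ be lax and put $r=\cp;(a^*\otimes a^*)$. By Lemma \ref{lem:star}.2,
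\[
\cp\le r\qquad\text{and}\qquad a;r\le\cp;((a;a^*)\otimes(a;a^*))\le r .
\]
Lemma \ref{lem:star}.4 gives $a^*;\cp\le a^*;r\le r$, and it also gives $a^*;\dis\le\dis$. So $a^*$ is lax. By Lemma \ref{lem:regular}, every tape $t=\sum_{i,j}\pi_i;t_{ij};\iota_j$ is lax.
\end{proof}

\subsection{Comparison with the Original Definition}\label{ssec:compare}

In \cite{BDD} the multiplicative structure is defined by recursion on syntax. Whiskering by a monomial is the structural recursion that defines our $\Lw_W$ and $\Rw_W$. The remaining clauses, for $s\colon P\to Q$ and $t\colon P'\to Q'$, are
\begin{gather*}
\Lw_{W\oplus R}t=\Lw_Wt\oplus\Lw_Rt,\qquad\Rw_{W\oplus R}t=\delta^l;(\Rw_Wt\oplus\Rw_Rt);(\delta^l)^{-1},\qquad s\otimes t=\Lw_Pt;\Rw_{Q'}s,\\
\delta^l_{U\oplus P,Q,R}=(\id\oplus\delta^l_{P,Q,R});(\id\oplus\sigma^\oplus_{U\otimes R,P\otimes Q}\oplus\id),\qquad
\sigma_{P,V\oplus Q}=\delta^l;\big(\textstyle\bigoplus_i\overline{\sigma_{U_i,V}}\oplus\sigma_{P,Q}\big),
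\end{gather*}
with $\id_0$ in the base cases. The (co)monoids of polynomials are defined recursively by \eqref{C}.

The successive quotients that define $\KCT$ amount to ordering tapes by the least preorder $\le'$ that contains (i)--(iv) and the taped axioms of cartesian bicategories, and is closed under $;$, $\oplus$, the recursive $\otimes$, and uniformity. Uniformity appears there in two forms. One is equational, and follows from the two halves of \eqref{U}. The other allows two witnesses $r_2\le r_1$ in place of $r$, and is equivalent to \eqref{U} by monotonicity.

\begin{proposition}\label{prop:same}
$\K=\KCT$, with the same order and the same operations.
\end{proposition}

\begin{proof}
The morphisms $\Lw_W$ and $\Rw_W$ preserve injections and projections, so they act entrywise. Thus $\Lw_Wt=\id_W\otimes t$ and $\Rw_Wt=t\otimes\id_W$. Reading $\Lw_R$ as $\id_R\otimes-$ and $\Rw_R$ as $-\otimes\id_R$, all five clauses above are true in $\K$. The first three hold by naturality of the distributors and functoriality of $\otimes$. The fourth equates two descriptions of one permutation, and the fifth is an instance of \eqref{eq:delta}. By induction, the recursively defined terms denote our operations.

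By Proposition \ref{prop:kc}, the preorder $\le$ therefore contains the axioms of $\le'$ and is closed under its rules. So ${\le'}\subseteq{\le}$. Conversely, the recursive product $\overline c\otimes\overline d$ equals $\overline{c\otimes d}$ by (iv). Hence the relation $\overline c\le'\overline d$ is a precongruence on circuits that contains the axioms of cartesian bicategories. So $\le'$ satisfies (v), and ${\le}\subseteq{\le'}$.
\end{proof}

\section{Freeness}\label{sec:free}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first claim follows from Propositions \ref{prop:rig}, \ref{prop:kc} and \ref{prop:same}.

Take an interpretation in a sesquistrict kc rig category $H\colon\mathbf S\to\C$. It prescribes the map $\mathcal S\to\mathbf S$, and extends to a unique morphism of cartesian bicategories $\CB\to\C$. By Lemma \ref{lem:universal}, this extends to a unique morphism of Kleene bicategories $\sem-\colon\K\to\C$. Any morphism of kc rig categories that extends the interpretation has both properties, so it equals $\sem-$. It remains to show that $\sem-$ preserves the multiplicative structure.

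\emph{Monomials.} Both $f\mapsto\sem{\Rw_Wf}$ and $f\mapsto\sem f\otimes\id_{\sem W}$ are Kleene functors on $\K_0$, the second by Lemma \ref{lem:whisker}. They agree on circuits, so they are equal by Lemma \ref{lem:natural}. Conjugating with symmetries, which are circuits, gives $\sem{\Lw_Wf}=\id_{\sem W}\otimes\sem f$. Hence $\sem{f\otimes g}=\sem f\otimes\sem g$ for all $f,g$ in $\K_0$.

\emph{Polynomials.} By Lemma \ref{lem:dist}, each functor $-\otimes Z$ strictly preserves finite sums, with their injections and projections. By the same lemma and sesquistrictness, so does $\sem A\otimes-$ for a sort $A$. So does $\sem U\otimes-$, which is a composite of such functors. For $P=\bigoplus_iU_i$ and $Q=\bigoplus_kV_k$ we obtain
\[
\sem P\otimes\sem Q=\textstyle\bigoplus_i\bigoplus_k\sem{U_i}\otimes\sem{V_k}=\sem{P\otimes Q},
\]
and this sum has injections $\iota_i\otimes\iota_k$ and projections $\pi_i\otimes\pi_k$. The entries of $\sem s\otimes\sem t$ are therefore $\sem{s_{ij}}\otimes\sem{t_{kl}}=\sem{s_{ij}\otimes t_{kl}}$, which are the entries of $\sem{s\otimes t}$.

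\emph{Constants.} By naturality, $\sigma_{\sem P,\sem Q}$ has the same entries as $\sem{\sigma_{P,Q}}$. Then $\delta^l$ is preserved by \eqref{eq:delta}. The (co)monoids of $\otimes$ are preserved on monomials, where they are circuits, and hence on polynomials by \eqref{C}.
\end{proof}

\section{Tapes without the Cartesian Structure}\label{sec:other}

Two simpler languages occur in \cite{BDD}. The category $\KT$ is obtained from Definition \ref{def:K} by replacing $\CB$ with the free monoidal category on the signature, ordered discretely. The category $\Tr$ is obtained by also dropping (iii) and the order, and reading \eqref{U} with $=$. Their models are, respectively, \emph{Kleene rig categories} (poset enriched rig categories in which $\oplus$ forms a Kleene bicategory) and \emph{ut-fb rig categories} (rig categories in which $\oplus$ forms an fb category with a trace satisfying \eqref{U} for $=$).

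\begin{theorem}
$\KT$ and $\Tr$ are free on the signature among the sesquistrict Kleene rig categories and the sesquistrict ut-fb rig categories, respectively, that satisfy
\begin{equation}\tag{W}\label{W}
a^*\otimes\id_Z=(a\otimes\id_Z)^* .
\end{equation}
\end{theorem}

\begin{proof}
Repeat Sections \ref{sec:tapes}, \ref{ssec:rig}, \ref{ssec:compare} and \ref{sec:free}, omitting the (co)monoids of $\otimes$ and using \eqref{W} in place of Lemma \ref{lem:whisker}. From Lemma \ref{lem:star}, those sections use only item 1 and the equational case of item 3, whose proofs need no order.

It remains to check \eqref{W} for tapes. Let $Z=\bigoplus_kW_k$ and $e_k=\id\otimes\iota_k$. Then $\Rw_{W_k}a;e_k=e_k;(a\otimes\id_Z)$, so Lemma \ref{lem:star}.3 gives
\[
e_k;(a\otimes\id_Z)^*=(\Rw_{W_k}a)^*;e_k=\Rw_{W_k}(a^*);e_k=e_k;(a^*\otimes\id_Z).
\]
The arrows $e_k$ are jointly epic, so \eqref{W} holds.
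\end{proof}

Theorems 5.3 and 7.5 of \cite{BDD} assert these freeness properties without \eqref{W}. The hypothesis cannot be omitted.

\begin{example}\label{ex:counter}
Let $N$ be the chain $\bot<x^0<x^1<x^2<\dots<\omega<\top$. Define a commutative product on $N$ as follows: $\bot$ is absorbing, $x^mx^n=x^{m+n}$, and all other products are maxima. Let $N'$ be the submonoid $N\setminus\{\omega\}$. Each of $N$ and $N'$ is a complete chain whose product preserves all its joins.

Let $\mathbf E$ have two objects $1$ and $A$, with $A\otimes A=A$. Put $\mathbf E(1,1)=N'$ and $\mathbf E(A,A)=N$, and let the other two homsets be $\{\bot\}$. Composition and $\otimes$ are both given by the product, and symmetries are identities. Then $\otimes$ preserves finite joins, so matrices over $\mathbf E$ form a sesquistrict rig category, as in Proposition \ref{prop:rig}. Composition preserves all joins. So, just as for relations, the formula
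\[
\tr\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}=d+\textstyle\bigvee_{n\ge0}c;a^n;b
\]
makes this a Kleene rig category, and in particular a ut-fb rig category. For the arrow $x\colon1\to1$ we find
\[
x^*\otimes\id_A=\top,\qquad(x\otimes\id_A)^*=\omega,
\]
because the first star is a join in $N'$ and the second is a join in $N$. Now take the signature with one sort $A$ and one generator $1\to1$, interpreted as $x$. Since tapes satisfy \eqref{W}, this interpretation extends to neither $\KT$ nor $\Tr$.
\end{example}

By Lemma \ref{lem:whisker}, no such example exists among kc rig categories. This is why Theorem \ref{thm:main} holds exactly as it was first stated.

\end{document}
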